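\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{claim}[thr]{Claim}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\xc{\operatorname{xc}}
\def\Vol{\operatorname{Vol}}
\def\conv{\operatorname{conv}}
\def\rk{\operatorname{rank}}

\begin{document}

\begin{frontmatter}

\title{Volume and extension complexity of lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a lattice polytope of fixed dimension $d$ with $n$ vertices and normalized volume $V$. We prove that, if $V\leqslant n^a$, then $P$ has extension complexity $O(n^{1-1/(2a+2)}\log^2n)$. This exponent does not depend on $d$, and the order $1/a$ of the saving is best possible. We also show that the largest extension complexity of a lattice polytope of volume at most $V$ is $V^{(d-1)/(2d+2)}$ up to a factor of $O(\sqrt{\log V})$, which is the square root of the largest number of vertices. As a consequence of the first result, the largest nonnegative rank of a rank-$r$ matrix with $n$ columns and small integer entries is $n^{1-\Theta(1/\sqrt r)}$, and this order is attained by matrices that are computed in expectation with $\frac12\log_2r+O(1)$ qubits.
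\end{abstract}

\end{frontmatter}

\section{Introduction}

The \textit{nonnegative rank} $\rk_+(A)$ of a nonnegative matrix $A$ is the least number of nonnegative vectors whose conic hull contains every row of $A$. The \textit{psd rank} is the least size of positive semidefinite matrices $B_i$, $C_j$ with $A_{ij}=\operatorname{tr}(B_iC_j)$. Up to additive constants, the binary logarithms of these numbers are the classical and the quantum communication costs of computing $A$ in expectation~\cite{FFGT,FMPTW}. The \textit{extension complexity} $\xc(P)$ of a polytope $P$ is the least number of facets of a polytope that projects onto $P$. By a theorem of Yannakakis~\cite{Yan}, if $\dim P\geqslant1$, then $\xc(P)$ is the nonnegative rank of the matrix that lists the slacks of the facet inequalities at the vertices.

A polytope with $n$ vertices has extension complexity at most $n$, and it is a basic problem to decide how much can be saved in low dimension. Equivalently, one asks how far the nonnegative rank can be from the usual rank. Most of what is known concerns the order $\sqrt n$. Generic polytopes have extension complexity $\Omega(\sqrt n)$, see~\cite{FRT,Padrol}. Shitov~\cite{Shitov} obtained a lower bound of the same order for generic Euclidean distance matrices, whose psd rank is two. On the other side, every $n$-gon has extension complexity $O(n^{2/3})$, see~\cite{Shitov2}. Kwan, Sauermann and Zhao~\cite{KSZ} proved the bound $O(\sqrt n)$ for polygons inscribed in a circle and for random polytopes in a ball, and they raised the possibility that it holds for all polytopes of fixed dimension. They also found polytopes of dimension $n^{o(1)}$ with extension complexity $n^{1-o(1)}$.

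We study this problem for polytopes with integer vertices and for matrices with integer entries. We give upper bounds that hold in every dimension, with no assumption of randomness or curvature, and we prove matching lower bounds.

\section{Our results}

A \textit{lattice $d$-polytope} is a full-dimensional polytope in $\R^d$ with vertices in $\Z^d$. Throughout, $d\geqslant2$, and \textit{volume} means $d!$ times the Lebesgue measure, so a lattice $d$-polytope has volume at least one. Our main result says that the possible saving is governed by the volume rather than by the dimension.

\begin{thr}\label{thrmain}
(i) A lattice $d$-polytope with $n$ vertices and volume at most $n^a$ has extension complexity
$$O\left(n^{1-\frac{1}{2a+2}}\log^2n\right),$$
where the implied constant depends only on $d$.

(ii) There is an absolute constant $C$ such that, for every $a\geqslant C$, there is $d=O(a^2)$ with the following property. For infinitely many $n$, some lattice $d$-polytope with $n$ vertices and volume at most $n^a$ has extension complexity at least $n^{1-C/a}$.
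\end{thr}

If only the volume is prescribed, we can find the exponent exactly. Andrews~\cite{Andrews} proved that a lattice $d$-polytope of volume $V$ has $O(V^{(d-1)/(d+1)})$ vertices, and this bound is sharp. The extension complexity obeys its square root.

\begin{thr}\label{thrsqrt}
Fix $d$, and let $\alpha=(d-1)/(2d+2)$. The largest extension complexity of a lattice $d$-polytope of volume at most $V$ is $O(V^\alpha\sqrt{\log V})$ and $\Omega(V^\alpha/\sqrt{\log V})$.
\end{thr}

The substance of Theorem~\ref{thrsqrt} is the upper bound. As far as we know, the best exponents available before were $2/9$ in the plane, which follows from~\cite{Andrews,Shitov2}, and the exponent $2\alpha$ of Andrews in higher dimensions. The lower bound for $d=2$ is due to Fiorini, Rothvo\ss\ and Tiwary~\cite{FRT}, and their counting method, which comes from~\cite{Rothvoss}, works for all $d$.

The second part of Theorem~\ref{thrmain} is deduced from the following example.

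\begin{thr}\label{threxample}
Fix an integer $j\geqslant12$, and let $n=Q^j$ with $Q$ a sufficiently large integer. There is a nonnegative integer matrix with $n$ columns, at most $n^{200}$ rows and entries at most $n^{21/j}$, whose rank is at most $625j^2$, whose psd rank is at most $35j$, and whose nonnegative rank is at least $n^{1-12/j}$.
\end{thr}

Together, our results determine the order of the separation between the usual and nonnegative ranks for matrices with small integer entries.

\begin{cor}\label{correct}
Fix $r\geqslant2$ and $\tau>0$. A nonnegative integer matrix of rank at most $r$ with $n$ columns and entries at most $n^\tau$ has nonnegative rank $O(n^{1-1/(2r\tau+2)}\log^2n)$. If $r\geqslant300^2$ and $\tau=600/\sqrt r$, then the least exponent valid for all such matrices is $1-\Theta(1/\sqrt r)$.
\end{cor}

In terms of communication, Theorem~\ref{threxample} shows that $\log_2(1/\varepsilon)+O(1)$ qubits can replace $(1-\varepsilon)\log_2n$ classical bits, where $\log_2n$ is the cost of the trivial protocol. A matrix of psd rank $k$ has rank at most $k^2$. So Corollary~\ref{correct} shows that, for psd rank $k$ and integer entries of size $n^{O(1/k)}$, a classical protocol can always save an $\Omega(1/k)$ fraction of the trivial cost. The square root of the rank also appears in the bounds on large constant submatrices in~\cite{Lovett,HMST}, which concern matrices with boundedly many values or bounded average entry.

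Section~\ref{sectech} describes our construction of nonnegative factorizations, which applies to arbitrary real polytopes. Theorem~\ref{thrmain}(i) and Theorem~\ref{thrsqrt} are proved in Section~\ref{secpr}, and the remaining statements are proved in Section~\ref{secex}.

\section{Our technique}\label{sectech}

In this section and the next one, implied constants depend only on $d$. For a finite set $Y\subset\R^d$, let $\xc(Y)$ be the least number of nonnegative functions on $Y$ whose conic hull contains the restriction of every affine function that is nonnegative on $Y$. This quantity is at most $|Y|$, and it is monotone under inclusion and subadditive under unions.

We call $Y$ \textit{spanning} if $\conv Y$ has dimension $d$, and we write $\Vol(Y)$ for the volume of $\conv Y$. A \textit{facet function} is a nonzero affine function that is nonnegative on $\conv Y$ and vanishes on a facet. If $Y$ is spanning, then every affine function nonnegative on $Y$ is a nonnegative combination of facet functions. So it suffices to consider facet functions, and $\xc(Y)=\xc(\conv Y)$ by the theorem of Yannakakis.

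Let $Y$ be spanning, and let $K=\conv Y$. Every affine function $g$ that is nonnegative on $K$ defines a norm on the space of affine functions,
$$\|h\|_g=\max_{z\in K}\frac{|h(z)|}{g(z)+1}.$$
We say that $f$ is \textit{close to} $g$ if $\|f-g\|_g\leqslant1/(4d+4)$.

In our first lemma, the small entries of different rows are produced by the same few generators, and the error that this causes is absorbed by the large entries. The idea of sharing generators between distant parts of a polytope is taken from~\cite{KSZ,Shitov2}. We implement it by hashing, which removes the need for any geometric separation between the parts.

\begin{lem}\label{lemhash}
Let $N,s\geqslant1$, and let $g_1,\ldots,g_N$ be affine functions nonnegative on $K$, each of which is less than $5$ at no more than $s$ points of $Y$. Then there are $O(N+s\log(2Ns))$ nonnegative functions on $Y$ whose conic hull contains the restriction of every affine function that is nonnegative on $K$ and close to some $g_\sigma$.
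\end{lem}

\begin{proof}
Let $A_\sigma=\{y\in Y: g_\sigma(y)<1\}$ and $B_\sigma=\{y\in Y:g_\sigma(y)<5\}$. Take $t=\lceil2\log_2(2Ns)\rceil$ independent uniformly random maps $\chi_1,\ldots,\chi_t$ from $Y$ to $\{1,\ldots,8s\}$. Given $\sigma$, we say that $i$ \textit{isolates} $z\in A_\sigma$ if $\chi_i(z)\neq\chi_i(y)$ for all $y\in B_\sigma\setminus\{z\}$. This fails with probability at most $1/8$. Hence the number $t_\sigma(z)$ of isolating indices is less than $t/2$ with probability at most $2^t8^{-t/2}\leqslant1/(2Ns)$. We fix the maps so that $t_\sigma(z)\geqslant t/2$ for all $\sigma$ and all $z\in A_\sigma$.

For $z\in A_\sigma$ and $y\in Y$, put
$$w_{\sigma,z}(y)=\frac{\left|\{i:\ i\text{ isolates }z\text{ and }\chi_i(y)=\chi_i(z)\}\right|}{t_\sigma(z)}.$$
Each $w_{\sigma,z}$ is a nonnegative combination of the indicators of the $8st$ fibers of the maps $\chi_i$. On $B_\sigma$, it coincides with the indicator of $\{z\}$. Also, $\sum_{z\in A_\sigma}w_{\sigma,z}\leqslant2$ everywhere, because a fiber of $\chi_i$ contains at most one point isolated by $i$.

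Fix $\sigma$ and write $g=g_\sigma$. For an affine function $h$, define the function
$$Rh=h|_Y-\sum_{z\in A_\sigma}h(z)\,w_{\sigma,z}$$
on $Y$. We claim that
\begin{equation}\label{eqdom}
|Rh|\leqslant4\|h\|_g\cdot Rg\qquad\text{on }Y.
\end{equation}
Both sides vanish on $A_\sigma$. On $B_\sigma\setminus A_\sigma$, we have $Rg=g\geqslant(g+1)/2$ and $|Rh|=|h|\leqslant\|h\|_g(g+1)$. Outside $B_\sigma$, we have $Rg\geqslant g-2\geqslant(g+1)/2$ and $|Rh|\leqslant\|h\|_g(g+5)\leqslant2\|h\|_g(g+1)$. This proves~\eqref{eqdom}.

Let $e_0,\ldots,e_d$ be an Auerbach basis for $\|\cdot\|_g$, that is, a basis of unit vectors whose coordinate functionals have norm one. By~\eqref{eqdom}, the $2d+2$ functions $R(g\pm e_l/4)$ are nonnegative. If $f$ is close to $g$, then $f-g=\sum c_le_l$ with $\sum|c_l|\leqslant1/4$, so $f$ is a convex combination of the functions $g\pm e_l/4$. If $f$ is also nonnegative on $K$, then
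$$f|_Y=Rf+\sum_{z\in A_\sigma}f(z)\,w_{\sigma,z}$$
is a nonnegative combination of the functions $R(g\pm e_l/4)$ and the indicators of the fibers. Over all $\sigma$, we have used $(2d+2)N+8st$ functions.
\end{proof}

A \textit{cap} of $K$ is an intersection of $K$ with a halfspace. We need the following result of B\'ar\'any and Larman.

\begin{prop}[\cite{BL}, see also~\cite{Barany}]\label{propwet}
Let $K\subset\R^d$ be a convex body of volume $V$, and let $0<\varepsilon\leqslant1$. The union of all caps of volume at most $\varepsilon V$ has volume $O(\varepsilon^{2/(d+1)}V)$.
\end{prop}

The next lemma is a functional form of the economic cap covering theorem~\cite{ELR,BL}, and it is proved by the same packing argument.

\begin{lem}\label{lemcover}
Let $N\geqslant2$ and $v=N^{-(d+1)/(d-1)}\Vol(Y)$. Let $\mathcal F$ contain one facet function $f$ for each facet of $K$, scaled so that the cap $C_f=K\cap\{f\leqslant1\}$ has volume $v$. Then there are $O(N)$ members of $\mathcal F$ such that every member of $\mathcal F$ is close to one of them.
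\end{lem}

\begin{proof}
By John's theorem, $c_f+D_f\subset C_f\subset c_f+dD_f$ for a point $c_f$ and an ellipsoid $D_f$ centered at the origin. The ellipsoids $E_f=c_f+D_f/2$ have volume at least $(2d)^{-d}v$, and their union has volume $O(Nv)$ by Proposition~\ref{propwet}. So a maximal pairwise disjoint family of them has $O(N)$ members, and every $E_f$ meets a member $E_g$ of this family.

Let $p\in E_f\cap E_g$. We have $f(p)\leqslant1$, and $f$ is nonnegative on $p+D_g/2\subset K$. So the linear part of $f$ has absolute value at most one on $D_g/2$. Since $C_g\subset p+(2d+1)D_g/2$, we get $f\leqslant2d+2$ on $C_g$. Choose $z_0\in K$ with $g(z_0)=0$. For every $z\in K$, the point $(z+g(z)z_0)/(1+g(z))$ lies in $C_g$. Since $f(z_0)\geqslant0$, it follows that $f(z)\leqslant(2d+2)(g(z)+1)$. The same inequality holds with $f$ and $g$ exchanged, so
$$\|f\|_g\leqslant2d+2\qquad\text{and}\qquad\|\cdot\|_f\leqslant(2d+3)\|\cdot\|_g.$$
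Thus the functions $f\in\mathcal F$ with $E_f\cap E_g\neq\varnothing$ lie in a ball of radius $2d+2$ in a normed space of dimension $d+1$. We can choose $O(1)$ of them to form a net of mesh $1/((2d+3)(4d+4))$ in the norm $\|\cdot\|_g$. The union of these nets is as required.
\end{proof}

Combining the lemmas, we see that a set of large extension complexity has a large spanning subset of small volume.

\begin{prop}\label{propkey}
Let $Y\subset\R^d$ be a finite spanning set, and let $N\geqslant1$ be real. Then either $\xc(Y)=O(N)$, or there is a spanning subset $Z\subset Y$ with
$$\Vol(Z)\leqslant N^{-\frac{d+1}{d-1}}\Vol(Y)\qquad\text{and}\qquad\xc(Y)=O\big(N+|Z|\log(N|Z|)\big).$$
\end{prop}

\begin{proof}
Apply Lemma~\ref{lemcover} with $5^dN$ in place of $N$. Let $g$ be one of the $O(N)$ resulting functions, and put $B_g=\{y\in Y:g(y)<5\}$. The set $B_g$ lies in the image of $C_g$ under the homothety of ratio $5$ centered at a point of the facet $g=0$. Therefore $\Vol(B_g)\leqslant N^{-(d+1)/(d-1)}\Vol(Y)$.

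Suppose that $B_g$ is not spanning. Since it contains all vertices of the facet $g=0$, it lies on this facet. If $f\in\mathcal F$ is close to $g$ and $f(y)=0$ for some $y\in Y$, then $g(y)\leqslant(g(y)+1)/(4d+4)$, so $y\in B_g$. Hence $f=g$, and we take $g|_Y$ itself as a generator.

If every $g$ is of this kind, then $\xc(Y)=O(N)$. Otherwise, let $Z$ be a largest spanning set among the $B_g$, and apply Lemma~\ref{lemhash} with $s=|Z|$ to the remaining functions $g$.
\end{proof}

\section{The proof}\label{secpr}

We begin with Theorem~\ref{thrmain}(i). Proposition~\ref{propkey} cannot shrink the volume of a lattice set too many times, so some subset must have a short description. In the first two claims, $j\geqslant2$ is an integer, and $Y\subset\Z^d$ is a spanning set with
$$|Y|\leqslant n\qquad\text{and}\qquad\Vol(Y)<n^{(j-1)/2}.$$
We write $b=n^{1/j}$ and $T=b^{j-1}$.

\begin{claim}\label{clapiece}
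Every spanning set $Y_0\subset Y$ with $|Y_0|>T$ has a subset $B$ such that $|B|\geqslant b$ and $\xc(B)=O(T\log n)\cdot|B|/|Y_0|$.
\end{claim}

\begin{proof}
Put $\gamma=|Y_0|/T$, so that $1<\gamma\leqslant b$. Suppose that, for some $i\in\{0,\ldots,j-2\}$, we have a spanning set $Y_i\subset Y_0$ with $|Y_i|\geqslant\gamma b^{j-1-i}$. This holds for $i=0$. Apply Proposition~\ref{propkey} to $Y_i$ with $N_i=|Y_i|/\gamma\geqslant b^{j-1-i}$.

If the first alternative holds, or if $|Z|\leqslant N_i$, then $\xc(Y_i)=O(N_i\log n)$, and we take $B=Y_i$. Otherwise we put $Y_{i+1}=Z$, and we have
$$|Y_{i+1}|>b^{j-1-i}\geqslant\gamma b^{j-2-i},\qquad\Vol(Y_{i+1})\leqslant b^{-(j-1-i)}\Vol(Y_i).$$
If the process does not stop, then it produces a spanning set $Y_{j-1}\subset\Z^d$ of volume at most $b^{-j(j-1)/2}\Vol(Y)<1$, which is impossible.
\end{proof}

\begin{claim}\label{clagreedy}
We have $\xc(Y)=O(n^{1-1/j}\log^2n)$.
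\end{claim}

\begin{proof}
If $b<2d+2$, then $\xc(Y)\leqslant n=O(T)$. Otherwise, fix an affinely independent set $S\subset Y$ of size $d+1$, and start with $Y_0=Y$. As long as $|Y_0|>T$, take $B$ as in Claim~\ref{clapiece} and delete $B\setminus S$ from $Y_0$. The set $Y_0$ remains spanning, and $|B\setminus S|\geqslant|B|/2$. So the ratios $|B|/|Y_0|$ sum to at most $2(1+1/2+\ldots+1/n)$. At most $T$ points are left at the end, and the claim follows by subadditivity.
\end{proof}

Theorem~\ref{thrmain}(i) is Claim~\ref{clagreedy} applied to the vertex set with $j=\lfloor2a\rfloor+2$. The next two claims prove Theorem~\ref{thrsqrt}.

\begin{claim}
A lattice $d$-polytope of volume at most $V$, where $V\geqslant3$, has extension complexity $O(V^\alpha\sqrt{\log V})$.
\end{claim}

\begin{proof}
Apply Proposition~\ref{propkey} to the vertex set with $N=V^\alpha\sqrt{\log V}$. In the second alternative, $Z$ is the vertex set of a lattice $d$-polytope of volume at most $N^{-(d+1)/(d-1)}V$. The theorem of Andrews gives $|Z|=O(V^{2\alpha}/N)$, so $|Z|\log(N|Z|)=O(N)$.
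\end{proof}

\begin{claim}
For all large $V$, some lattice $d$-polytope of volume at most $V$ has extension complexity $\Omega(V^\alpha/\sqrt{\log V})$.
\end{claim}

\begin{proof}
We use the rounding argument of~\cite{Rothvoss,FRT}. For $q\geqslant3$, we identify $S=\{1,\ldots,q\}^{d-1}$ with its image under the map $y\mapsto(y,|y|^2)$. This is a spanning subset of $\Z^d$ of volume $O(q^{d+1})$. Let $k\leqslant|S|$ be the largest value of $\xc(W)$ over all nonempty $W\subset S$.

Fix such a $W$. For $z\in S\setminus W$, the function $\ell_z(y)=|y-z|^2-1$ is affine in $(y,|y|^2)$ and nonnegative on $W$. So $\ell_z(y)=\langle u_z,v_y\rangle$ for all $y\in W$ and suitable nonnegative vectors $u_z,v_y\in\R^k$. After scaling the coordinates, we can assume that $v_y\in[0,1]^k$ and $u_z\in[0,dq^2]^k$. Among the vectors $(\ell_z,u_z)\in\R^{d+1+k}$, choose a basis of their span that has maximal volume, and let $I$ be its set of indices. By Cramer's rule, each $(\ell_z,u_z)$ has coefficients in $[-1,1]$ in this basis. For $z\in I$, let $\tilde u_z$ be $u_z$ rounded down to multiples of $\varepsilon=1/(4k(k+d+1))$.

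A point $y\in S$ belongs to $W$ if and only if there is $v\in[0,1]^k$ with
$$|\ell_z(y)-\langle\tilde u_z,v\rangle|\leqslant k\varepsilon\qquad\text{for all }z\in I.$$
Indeed, for $y\in W$ we take $v=v_y$. For $y\notin W$, the condition would give $|\ell_y(y)-\langle u_y,v\rangle|\leqslant2k\varepsilon|I|\leqslant1/2$, whereas $\ell_y(y)=-1$ and $\langle u_y,v\rangle\geqslant0$.

So $W$ is determined by $I$ and the vectors $\tilde u_z$, and there are $\exp O(k^2\log q)$ choices of these data. Hence $k^2\log q=\Omega(q^{d-1})$. It remains to take $q$ of order $V^{1/(d+1)}$ and to extend a set $W$ with $\xc(W)=k$ to a spanning subset of $S$.
\end{proof}

\section{The example}\label{secex}

Fix $j\geqslant12$, and let $Q$ be a large integer. In this section, implied constants depend only on $j$, and $A\ll B$ means $A=O(B)$. We set
$$n=Q^j,\qquad\delta=Q^{-1},\qquad\theta=Q^{-4},\qquad q=9j,\qquad k=2q+2,\qquad p=16j.$$
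For a point $\omega=(x,\tau,c)$ of $\Omega=[0,1]^k\times[0,1]^p\times[-1,k+p+1]$ and a point $y=(z,\zeta)$ of $[0,1]^k\times[0,1]^p$, we put
$$s(\omega,y)=c-\langle x,z\rangle-\langle\tau,\zeta\rangle.$$
Our matrix is a discretization of $s(\omega,y)^2$ with $n$ random columns $y$. Every column has a double zero on its hyperplane $s(\cdot,y)=0$. We show that a single nonnegative function on $\Omega$ can imitate such a zero for very few columns. A qualitative obstruction of this kind is the zero-slope argument of de Gois, Santos and Vieira~\cite{GSV}.

Let $\psi$ be a function supported on $[-1,1]$ such that $|\psi|\leqslant1$, $\int\psi(t)t^2dt=\beta>0$, and $\int\psi(t)t^idt=0$ for all other $i\in\{0,\ldots,q-1\}$. Note that $\beta\leqslant2/3$. Let $\varphi_\pm$ be equal to $(1\pm\psi)/2$ on $[-1,1]$ and to zero elsewhere, and let $\varphi_0$ be the indicator of $[-\theta,\theta]$. For a bounded measurable function $w$ on $\Omega$ and $*\in\{+,-,0\}$, define
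$$I_*(w,y)=\int_\Omega\varphi_*\big(s(\omega,y)/\delta\big)\,w(\omega)\,d\omega.$$
We call $y$ \textit{exceptional for} $w$ if
$$I_+(w,y)>(1+\beta)I_-(w,y)+\theta^{-2}I_0(w,y)+\delta n^{-2}.$$

\begin{claim}\label{claexc}
For every measurable $w:\Omega\to[0,1]$, the set of exceptional points has Lebesgue measure $O(n^{-2})$.
\end{claim}

\begin{proof}
\textit{Step 1: smoothness.} Extend $w$ by zero, and consider the functions
$$F_{z,\tau}(t)=\int w(x,\tau,\langle x,z\rangle+t)\,dx,$$
which take values in $[0,1]$. We have
$$I_*(w,y)=\delta\iint\varphi_*(t)\,F_{z,\tau}(\langle\tau,\zeta\rangle+\delta t)\,dt\,d\tau.$$
The Fourier transform of $F_{z,\tau}$ is $\widehat F_{z,\tau}(\xi)=\widehat w_\tau(-\xi z,\xi)$, where $w_\tau=w(\cdot,\tau,\cdot)$. Define $E(z,\tau)\geqslant0$ by $E(z,\tau)^2=\int|\xi|^k|\widehat F_{z,\tau}(\xi)|^2d\xi$. The substitution $z\mapsto-\xi z$ and Plancherel's theorem give $\int E(z,\tau)^2dz\ll1$ for every $\tau$. So, for all $z$ outside a set of measure $O(n^{-2})$, we have $\int E(z,\tau)^2d\tau\leqslant n^2$. Fix such a $z$. Then $E(z,\tau)\leqslant n^5$ for all $\tau$ outside a set of measure $n^{-8}$. For these $\tau$, the Cauchy--Schwarz inequality and the equality $k=2q+2$ give $\int|\xi|^q|\widehat F_{z,\tau}(\xi)|\,d\xi\ll n^5$. Thus $F_{z,\tau}$ agrees almost everywhere with a function whose $q$th derivative is $O(n^5)$.

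Divide the range of $\zeta$ into $Q^p$ cubes, and write the points of one of them as $\zeta=\zeta_0+\delta h$ with $h\in[0,1]^p$. It suffices to show that the exceptional values of $h$ have measure $O(n^{-2})$.

Let $\Lambda=[-1,p+1]$, and note that $n^5\delta^q=n^{-4}$. For each $\tau$ as above, Taylor's formula gives a polynomial $P_\tau(t)$ of degree less than $q$ that approximates $F_{z,\tau}(\langle\tau,\zeta_0\rangle+\delta t)$ on $\Lambda$ within $O(n^{-4})$. Adding a constant of this order, we make $P_\tau$ nonnegative on $\Lambda$. For the other $\tau$, we set $P_\tau=0$. Put
$$a_\tau=\max_\Lambda P_\tau\ll1,\qquad m=\int a_\tau\,d\tau,\qquad H(h)=\int P_\tau(\langle\tau,h\rangle)\,d\tau.$$
The number $m$ does not depend on $h$, and $H$ is a polynomial of degree less than $q$.

\textit{Step 2: the derivatives of $H$ at an exceptional point.} Let $h$ be exceptional. Below, $P_\tau$ and its derivatives are evaluated at $\langle\tau,h\rangle$ unless another argument is shown. The numbers
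$$J_*=\iint\varphi_*(t)\,P_\tau(\langle\tau,h\rangle+t)\,dt\,d\tau$$
differ from $I_*(w,y)/\delta$ by $O(n^{-4})$. Since $\theta^{-2}\leqslant n$, we get
$$J_+>(1+\beta)J_-+\theta^{-2}J_0+n^{-2}/2.$$
All norms on polynomials of degree less than $q$ are equivalent, and $P_\tau\geqslant0$ on $\Lambda$. Hence $m\ll J_++J_-\ll m$ and $J_0\gg\theta H(h)$. Also, the inequality $J_+>(1+\beta)J_-$ implies $J_+-J_-\gg J_++J_-$, and the choice of $\psi$ gives $J_+-J_-=\frac\beta2\int P''_\tau\,d\tau$. We conclude that
\begin{equation}\label{eqthree}
m\gg n^{-2},\qquad H(h)\ll\theta m,\qquad\int P_\tau''\,d\tau\gg m.
\end{equation}
For $0<\varepsilon\leqslant1$, the inequalities $P_\tau(\langle\tau,h\rangle\pm\varepsilon)\geqslant0$ yield
$$|P_\tau'|\leqslant P_\tau/\varepsilon+O(\varepsilon a_\tau),\qquad-P_\tau''\leqslant2P_\tau/\varepsilon^2+O(\varepsilon^2a_\tau).$$
We take $\varepsilon=Q^{-2}$ in the first inequality and $\varepsilon=Q^{-1}$ in the second, integrate over $\tau$, and use~\eqref{eqthree}. With $\rho(\tau)=\max(P''_\tau,0)$, this gives
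\begin{equation}\label{eqder}
|\nabla H(h)|\ll\frac m{Q^2},\qquad\left\|\nabla^2H(h)-G\right\|\ll\frac m{Q^2},\qquad\text{where }G=\int\rho(\tau)\,\tau\tau^\top d\tau.
\end{equation}

The positive semidefinite matrix $G$ has at least $p/2$ eigenvalues that are at least $m/Q$. Indeed, otherwise an orthogonal projection $\Pi$ of rank $p/2$ would satisfy $\int\rho(\tau)|\Pi\tau|^2d\tau\ll m/Q$. Since $\int\rho\gg m$, at least half of $\int\rho$ would come from a set on which $|\Pi\tau|\ll Q^{-1/2}$. This set has measure $O(Q^{-p/4})=O(n^{-4})$, which contradicts the bounds $\rho\ll1$ and $\int\rho\gg n^{-2}$.

By~\eqref{eqder}, the matrix $\nabla^2H(h)$ has $p/2$ singular values that are $\gg m/Q$. So one of its minors of order $p/2$ has absolute value $\gg(m/Q)^{p/2}$.

\textit{Step 3: counting.} Fix the row set $U$ and the column set $W$ of this minor, for which there are $O(1)$ choices, and fix the coordinates of $h$ outside $W$. The minor is the Jacobian of the polynomial map $h_W\mapsto(\partial_iH)_{i\in U}$. By B\'ezout's theorem, every point has at most $q^{p/2}$ preimages at which the Jacobian is nonzero. By~\eqref{eqder}, the exceptional points are mapped into a ball of radius $O(m/Q^2)$. The area formula now bounds the measure of the exceptional points with this choice of the minor by
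$$O\left((m/Q^2)^{p/2}(m/Q)^{-p/2}\right)=O(n^{-8}).$$
Integration over the other coordinates completes the proof.
\end{proof}

Next we pass from one function to all functions at once. We approximate a given function by multiplicative updates, as in~\cite{LRS}, and we take a union bound over the short records of these updates, as in~\cite{KW}. Put $\eta=\beta/3$, and consider the expression
$$L(u,y)=(1-\eta)I_+(u,y)-(1+\eta)\left((1+\beta)I_-(u,y)+\theta^{-2}I_0(u,y)\right),$$
which is linear in $u$.

\begin{claim}\label{clasample}
There are points $y_1,\ldots,y_n\in[0,1]^{k+p}$ such that every measurable $u:\Omega\to[0,1]$ satisfies $\sum_{l=1}^n\max(L(u,y_l),0)\ll\theta^{-2}\log n$.
\end{claim}

\begin{proof}
Choose the points independently and uniformly, and let $\varphi_{*,l}$ be the function $\varphi_*(s(\cdot,y_l)/\delta)$ on $\Omega$. A \textit{move with index} $l$ replaces a function $w:\Omega\to(0,1]$ by one of the functions
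$$\min\big(1,(1+\eta\varphi_{+,l})w\big),\qquad(1-\eta\varphi_{-,l})w,\qquad(1-\eta\varphi_{0,l})w.$$
For $1\leqslant r\leqslant n$, consider the following event: some sequence of at most $r/10$ moves, applied to the constant $1$, produces a function for which at least $0.9r$ of the points with unused indices are exceptional. For a fixed sequence, these points are independent of the resulting function. So Claim~\ref{claexc} bounds the probability of the event by
$$(3n+1)^{r/10}\big(n\cdot O(n^{-2})\big)^{\lceil0.9r\rceil}\leqslant\big(O(n^{-0.8})\big)^r.$$
We can therefore fix the points so that the event occurs for no $r$.

Now take a function $u$ and a set $R$ of $r$ indices, and let $\varepsilon=10|\Omega|/(\eta r)$, where $|\Omega|$ is the Lebesgue measure of $\Omega$. Start with $w=1$. As long as one of the inequalities
\begin{align*}
I_+(w,y_l)&\geqslant(1-\eta)I_+(u,y_l)-\varepsilon,\\
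I_-(w,y_l)&\leqslant(1+\eta)I_-(u,y_l)+\varepsilon,\\
I_0(w,y_l)&\leqslant(1+\eta)I_0(u,y_l)+\varepsilon
\end{align*}
fails for some $l\in R$, make the corresponding move with index $l$. The potential $\int_\Omega(w-u\ln w)$ is nonnegative and is initially equal to $|\Omega|$. For $\varphi\in[0,1]$, we have
$$\ln(1+\eta\varphi)\geqslant\eta(1-\eta)\varphi,\qquad-\ln(1-\eta\varphi)\leqslant\eta(1+\eta)\varphi.$$
Also, the truncation at $1$ does not increase the potential, because $u\leqslant1$. So every move decreases the potential by more than $\eta\varepsilon$, and the process stops after at most $r/10$ moves.

At least $0.9r$ indices of $R$ are unused, so there is $l\in R$ such that $y_l$ is not exceptional for the final $w$. The three inequalities then give
$$L(u,y_l)\leqslant\delta n^{-2}+(2+\beta+\theta^{-2})\varepsilon\ll\theta^{-2}/r.$$
Since $R$ was arbitrary, the $r$th largest of the numbers $L(u,y_l)$ is at most $O(\theta^{-2}/r)$. We sum this bound over $r$.
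\end{proof}

Let $\tilde\omega$ and $\tilde y_l$ be obtained from $\omega$ and $y_l$ by rounding all coordinates down to multiples of $Q^{-5}$. We define $A$ as the matrix with rows indexed by the possible values of $\tilde\omega$, columns indexed by $l$, and entries $(Q^{10}s(\tilde\omega,\tilde y_l))^2$.

\begin{claim}\label{clarank}
We have $\rk_+(A)\gg nQ^{-11}/\log n$.
\end{claim}

\begin{proof}
Let $M_l(\omega)=s(\tilde\omega,\tilde y_l)^2$. A nonnegative factorization of $A$ with $N$ nonzero terms gives $M_l=\sum_{i=1}^Nv_{il}u_i$, where the $u_i$ are nonnegative step functions on $\Omega$ and $v_{il}\geqslant0$. We scale the terms so that $\max u_i=1$, and then $v_{il}\ll1$.

Since $s(\tilde\omega,\tilde y_l)=s(\omega,y_l)+O(\theta\delta)$, integration over $c$ gives
$$I_\pm(M_l,y_l)=\delta^3\left(\tfrac13\pm\tfrac\beta2+O(\theta)\right),\qquad I_0(M_l,y_l)\ll\theta^3\delta^3.$$
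Hence $L(M_l,y_l)\geqslant\delta^3(2\beta/3-\eta-O(\theta))\gg\delta^3$. Summing over $l$ and using Claim~\ref{clasample}, we get
$$n\delta^3\ll\sum_{i=1}^N\sum_{l=1}^nv_{il}L(u_i,y_l)\ll N\theta^{-2}\log n.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threxample}]
The matrix $A$ has $O(Q^{5(34j+3)})$ rows, and its entries are integers of size $O(Q^{20})$. It is the entrywise square of a matrix of rank at most $k+p+1=34j+3$. The identity $\langle a,b\rangle^2=\operatorname{tr}(aa^\top bb^\top)$ shows that the psd rank of $A$ is at most $34j+3$ and that its rank is at most $\binom{34j+4}{2}\leqslant625j^2$. The bound on the nonnegative rank follows from Claim~\ref{clarank}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrmain}(ii)]
Let $\nu:\Z^{k+p}\to\Z^d$ list all monomials of degrees one and two, so that $d=(34j+2)(34j+5)/2<600j^2$. Take a set $X\subset\{0,\ldots,Q^5\}^{k+p}$ of size $2n$ that contains $\{0,1,2\}^{k+p}$ and all the points $Q^5\tilde y_l$. No nonzero polynomial of degree at most two vanishes on $X$, so $P=\conv\nu(X)$ is a lattice $d$-polytope. It has $2n$ vertices, because the polynomial $|y-y_0|^2$ exposes $\nu(y_0)$. Its volume is $O(Q^{10d})$, which is at most $n^{6000j}$ for large $Q$.

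Every row of $A$ is given by an affine function that is nonnegative on $\nu(X)$. So Claim~\ref{clarank} gives $\xc(P)\geqslant\rk_+(A)\geqslant(2n)^{1-12/j}$ for large $Q$. It remains to choose $j=\lfloor a/6000\rfloor$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{correct}]
We may assume that the rank is exactly $r$. Restrict the columns to $r$ linearly independent rows, and add the origin. This gives a spanning set $Y\subset\Z^r$ with at most $n+1$ points and volume at most $r!\,n^{r\tau}$. Every row of the matrix is given by a linear function that is nonnegative on $Y$, so the nonnegative rank is at most $\xc(Y)$. For large $n$, Claim~\ref{clagreedy} applies with $j=\lfloor2r\tau\rfloor+2$ and proves the upper bound. For the lower bound, Theorem~\ref{threxample} with $j=\lfloor\sqrt r/25\rfloor$ gives matrices of rank at most $r$ with entries at most $n^{600/\sqrt r}$ and nonnegative rank at least $n^{1-330/\sqrt r}$.
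\end{proof}

We close with the limits of our approach. The proof of Theorem~\ref{thrmain}(i) uses integrality only to bound the volumes of spanning subsets from below. So it applies to any real polytope, once the volume is measured in units of the smallest full-dimensional simplex spanned by its vertices. However, the bound deteriorates as this ratio grows, and it does not determine the largest extension complexity of an arbitrary $d$-polytope with $n$ vertices. Corollary~\ref{correct} suggests that the answer is $n^{1-\Theta(1/\sqrt d)}$. The lower bound follows from the example above, but we have not been able to prove the upper bound without a restriction on the volume.

\end{document}
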